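\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{maintheorem}[theorem]{Main Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{sublemma}{Lemma}[theorem]
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Vbar}{{\overline V}}
\newcommand{\Mbar}{{\overline M}}
\newcommand{\Nbar}{{\overline N}}
\newcommand{\of}{\subseteq}
\newcommand{\restrict}{\mathbin{\upharpoonright}}
\newcommand{\cp}{\operatorname{cp}}
\newcommand{\cof}{\operatorname{cof}}
\newcommand{\In}{\textsc{In}}
\newcommand{\Out}{\textsc{Out}}

\title{A single game shows that approximation and cover create no large
cardinals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
{\renewcommand{\thefootnote}{}\footnotetext{MSC: 03E55, 03E40. Keywords:
Large cardinals, approximation and cover properties, ground model
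definability, games.}}

\begin{abstract}
When $V\of\Vbar$ has the $\delta$ approximation and cover properties,
membership in $V$ is decided by a determined game of length $\delta$.
Winning strategies pass upward from models closed under $\delta$ sequences.
This yields a short proof of Hamkins's theorem that suitably closed
embeddings in $\Vbar$ restrict to embeddings amenable to $V$. The proof
gives the theorem in full, and the embedding need no longer be cofinal.
\end{abstract}

\section{Introduction}

To show that an extension has no new large cardinals, one takes an
elementary embedding of the extension and looks for its restriction in the
ground model. L\'evy and Solovay \cite{LS67} treated small forcing and
measurable cardinals, Hamkins and Woodin \cite{HW00} small forcing and
strong cardinals, and Hamkins \cite{Ham01} forcing with a gap. The general
result is the Main Theorem of \cite{Ham03}, which assumes only that the
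extension $V\of\Vbar$ has the $\delta$ approximation and cover properties.
In its principal case it says that an embedding $j:\Vbar\to\Nbar$ of
$\Vbar$, with $\cp(j)>\delta$ and $\Nbar^\delta\of\Nbar$, maps $V$
elementarily into $\Nbar\cap V$, and that $j\restrict V$ is amenable to $V$.
The full theorem also allows external embeddings and smaller domains
$\Mbar$. This article gives a simpler proof of the full theorem.

The difficulty is to identify the image $N$ of the ground model with
$\Nbar\cap V$. Hamkins does this by comparing $V$ with $N$. He transfers the
approximation and cover properties to the pair $N\of\Nbar$, constructs
covering sets common to $V$ and $N$, deduces that the two models have the
same small sets of ordinals, and then uses the approximation property of
each pair to obtain one inclusion. For general $\Mbar$, he verifies both
properties for a third pair, $\Mbar\cap V\of\Mbar$, and adapts the argument.
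The same comparison proves his uniqueness theorem, on which the definability
of ground models rests \cite{Lav07,Woo11,Rei07}. See \cite{GJ13} for an
account of that development and \cite[\S2.2]{Gol20} for more recent
formulations. We know of no earlier proof of the Main Theorem that does
without the comparison.

We replace it with an explicit definition of $V$. Given a set of ordinals
$A$, two players spend $\delta$ rounds building a set $\sigma$, and the
winner depends on whether the collapse of $A\cap\sigma$ belongs to
$r=V\cap H_{\delta^+}$. One and the same strategy wins for one player when
$A\in V$ and for the other when $A\notin V$. The embedding fixes $r$, so the
game also defines the image of the ground model inside $\Nbar$. And since
$\Nbar$ contains every play, it cannot be mistaken about the winner.

The approximation and cover properties are thus needed for the pair
$V\of\Vbar$ alone. The two transfer lemmas, the lemma on common covers and
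the lemma on small sets (Lemmas 3.1, 3.6, 3.2 and 3.3 of \cite{Ham03}) give
way to the verification of one strategy, and the general case needs no
separate treatment. Because the ground model is defined by a formula, the
elementarity of the restricted embedding is immediate and does not depend on
$j$ being cofinal.

Several ingredients are borrowed. The observation that a $\delta$ chain of
small ground model sets has its union in the ground model comes from
\cite{HW00} and \cite[Lemma 3.2]{Ham03}; indeed, running a strategy from
$\Vbar$ against one from $\Nbar$ produces an alternating chain like theirs.
Collapsing a set to bring it below the critical point is the device of
\cite[Lemma 3.3]{Ham03}, and Lemma 15 there is a related condensation
result. Our passage from sets of ordinals to arbitrary sets and our
amenability calculation also follow that paper. The game is a longer version
of Kueker's game for the club filter \cite{Kue77}, and testing an object by
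almost all of its small approximations is Kueker's idea. What we believe to
be new is the definition of $V$ by this game, and the derivation of the
theorem from its absoluteness.

Hamkins asked whether $\Nbar^{<\delta}\of\Nbar$ would suffice for the
theorem. We do not settle this. Closure under $\delta$ sequences is used
below only to know that completed plays belong to $\Nbar$.

\section{The Main Theorem}

We keep the conventions of \cite{Ham03}. The universes $V\of\Vbar$ are
transitive models of ZFC with the same ordinals, and a \emph{model of set
theory} is a model of a fixed, sufficiently large finite fragment of ZFC.
Closure hypotheses refer to sequences in $\Vbar$. An embedding is
\emph{amenable} to a model if that model contains its restriction to each
element of its domain.

Sets are coded by sets of ordinals in the usual way, using G\"odel pairing
and the Mostowski collapse. Decoding is absolute, and a transitive model of
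set theory consists of exactly the sets that have a code in it.

\begin{definition}
A \emph{$\delta$ approximation} to $A\of V$ is a set $A\cap w$ with $w\in V$
and $|w|^V<\delta$. The extension $V\of\Vbar$ has the \emph{$\delta$
approximation property} if every $A\of V$ in $\Vbar$ whose $\delta$
approximations all lie in $V$ is itself in $V$. When the models come with
classes, it has this property \emph{for classes} if every class $A\of V$ of
$\Vbar$ whose $\delta$ approximations all lie in $V$ is a class of $V$.
\end{definition}

\begin{definition}
The extension has the \emph{$\delta$ cover property} if every subset of $V$
of size less than $\delta$ in $\Vbar$ is included in some $w\in V$ with
$|w|^V<\delta$.
\end{definition}

Under the cover property, $\delta$ is regular in $V$ just in case it is
regular in $\Vbar$. For such $\delta$, call a set \emph{small} if it has
size less than $\delta$. This means the same in $V$ as in $\Vbar$, and for a
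set of ordinals it means having order type less than $\delta$.

\begin{maintheorem}[Hamkins]\label{main}
Let $\delta$ be regular, and let $V\of\Vbar$ have the $\delta$ approximation
and cover properties. Let $j:\Mbar\to\Nbar$ be an elementary embedding,
possibly external to $\Vbar$, between transitive models of set theory
included in $\Vbar$, such that
\[
\delta<\cp(j),\qquad P(\delta)^{\Vbar}\of\Mbar,\qquad
\Mbar^{<\delta}\of\Mbar,\qquad \Nbar^\delta\of\Nbar .
\]
Put $M=\Mbar\cap V$ and $N=\Nbar\cap V$, and assume that $M$ is a model of
set theory. Then:
\begin{enumerate}
\item If $\Mbar\in\Vbar$, then $M\in V$.
\item The map $j\restrict M:M\to N$ is elementary. If $j$ is cofinal, then
      $N=\bigcup j[M]$.
\item If $j$ is amenable to $\Vbar$, then $j\restrict M$ is amenable to $V$.
      If $j\in\Vbar$, then $j\restrict M\in V$.
\item If $j$ and $M$ are classes of $\Vbar$ and the $\delta$ approximation
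      property holds for classes, then $j\restrict M$ is a class of $V$.
\end{enumerate}
\end{maintheorem}

In \cite{Ham03} the embedding is assumed cofinal, $N$ is defined to be
$\bigcup j[M]$, and the equation $N=\Nbar\cap V$ is a conclusion. That
statement is the cofinal case of this one.

\begin{proof}
Let $H=H_{\delta^+}^{\Vbar}$, the set of those sets having a code included
in $\delta$, and let $r=H\cap V$. Every subset of $\delta$ lies in $\Mbar$
and is fixed by $j$. So $H$ is the $H_{\delta^+}$ of both $\Mbar$ and
$\Nbar$, and $j$ fixes $H$ and each of its elements. Since
$r=H\cap V_\alpha^M$ for large $\alpha\in M$, we have $r\in\Mbar$, and
therefore $j(r)=r$.

For a set of ordinals $A$, let $\lambda$ be the least ordinal with
$A\of\lambda$. The game $G(A)$ has $\delta$ rounds. In each round the
players \Out\ and \In, in that order, each play a small subset of $\lambda$.
Let $\sigma$ be the union of all the moves, and let $\pi_\sigma$ be the
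order isomorphism of $\sigma$ with an ordinal. Then
\[
\text{\In\ wins the play}\iff \pi_\sigma[A\cap\sigma]\in r ,
\]
and otherwise \Out\ wins. The players cannot both have winning strategies,
since these could be run against each other. Let $W$ be the class of sets
having a code $A$ for which \In\ has a winning strategy in $G(A)$. This
definition has only the parameters $\delta$ and $r$, so it can be
interpreted in $\Vbar$, in $\Mbar$ and in $\Nbar$.

\begin{sublemma}\label{strategy}
In $\Vbar$, player \In\ has a winning strategy in $G(A)$ if $A\in V$, and
\Out\ has one if $A\notin V$. When $A\in\Mbar$, the strategy can be taken in
$\Mbar$.
\end{sublemma}

\begin{proof}
Well-order the set $C$ of small subsets of $\lambda$ in $V$. If $A\notin V$,
the approximation property gives $a\in C$ with $A\cap a\notin V$. If
$A\in V$, let $a=\emptyset$. The strategy, for either player, is this:
\begin{center}
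\emph{play the first member of $C$ that includes $a$ and all earlier moves.}
\end{center}
There is such a member, by the regularity of $\delta$ and the cover
property.

The moves $c_\alpha$ made by a player following this rule increase and have
union $\sigma$. For any small $w\in V$, regularity gives
$\sigma\cap w=c_\alpha\cap w\in V$ for large $\alpha<\delta$. So
$\sigma\in V$ by the approximation property, and hence $\pi_\sigma\in V$. As
$|\sigma|\leq\delta$, it follows that \In\ wins the play exactly when
$A\cap\sigma\in V$. This holds if $A\in V$, and it fails if $A\notin V$,
because $a\of\sigma$.

If $A\in\Mbar$, then by $\Mbar^{<\delta}\of\Mbar$ all positions lie in
$\Mbar$ and $C=P_\delta(\lambda)^M$. Taking the well-order in $M$ puts the
strategy in $\Mbar$.
\end{proof}

\begin{sublemma}\label{absolute}
$W^{\Mbar}=M$ and $W^{\Nbar}=N$.
\end{sublemma}

\begin{proof}
The strategies of Lemma \ref{strategy} still win in $\Mbar$, whose plays are
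among those of $\Vbar$. So in $\Mbar$, player \In\ has a winning strategy
for exactly the sets of ordinals in $M$, which gives $W^{\Mbar}=M$. Thus
$\Mbar$ satisfies the following.
\begin{quote}
$W$ is a transitive model of set theory containing all ordinals. For every
set of ordinals $A$, player \In\ has a winning strategy in $G(A)$ if
$A\in W$, and \Out\ has one if $A\notin W$.
\end{quote}
Since $j$ fixes $\delta$ and $r$, so does $\Nbar$. Now let $A\in\Nbar$ be a
set of ordinals. Because $\Nbar^\delta\of\Nbar$, every position and every
play of $G(A)$ in $\Vbar$ belongs to $\Nbar$. A winning strategy in $\Nbar$
is therefore a winning strategy in $\Vbar$, and Lemma \ref{strategy} yields
\[
A\in W^{\Nbar}\iff A\in V. \tag{$*$}
\]

Decoding gives $W^{\Nbar}\of N$. Conversely, let $x\in N$, and assume by
$\in$-induction that $x\of W^{\Nbar}$. Take a bijection $e\in W^{\Nbar}$
from an ordinal onto a rank initial segment of $W^{\Nbar}$ that includes
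$x$. Both $e$ and $x$ lie in $\Nbar\cap V$, and hence so does $e^{-1}[x]$.
By $(*)$ this set is in $W^{\Nbar}$, and so is its image $x$ under $e$.
\end{proof}

Since $M$ and $N$ are defined in $\Mbar$ and $\Nbar$ by the same formula,
with parameters fixed by $j$, the map $j\restrict M:M\to N$ is elementary.
In particular $\bigcup j[M]\of N$. If $j$ is cofinal, each element of $N$
has rank below some $j(\alpha)$, and so belongs to
$V_{j(\alpha)}^N=j(V_\alpha^M)$. This proves statement 2.

\begin{sublemma}\label{pieces}
All $\delta$ approximations to $M$ and to $j\restrict M$ lie in $V$.
\end{sublemma}

\begin{proof}
Let $w\in V$ be small. The ordinals of $\Mbar$ that are ranks of elements of
$w$ form a small set. This set belongs to $\Mbar$, and so it is bounded by
some $\alpha\in M$. Hence $M\cap w=V_\alpha^M\cap w\in V$.

Next let $d$ be the set of first coordinates of pairs in $w$. We have just
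seen that $M\cap d\in V$, so there is in $V$ a bijection
$e:\beta\to M\cap d$ with $\beta<\delta$. Then $e\in\Mbar\cap V=M$, and so
$j(e)\in N\of V$. Since $\beta<\cp(j)$, we have $j(e)=j\circ e$, and
therefore $(j\restrict M)\cap w=(j(e)\circ e^{-1})\cap w\in V$.
\end{proof}

By Lemma \ref{pieces} and the approximation property, each of $M$,
$j\restrict M$ and $j\restrict x$ for $x\in M$ belongs to $V$ as soon as it
belongs to $\Vbar$. If $\Mbar\in\Vbar$, then $M=\Mbar\cap V_\alpha\in\Vbar$
for large $\alpha$, which gives statement 1. If $j$ is amenable to $\Vbar$,
then each $j\restrict x$ is in $\Vbar$; and if $j\in\Vbar$, then so are its
domain $\Mbar$, the set $M$ and the map $j\restrict M$. This gives statement
3. Finally, under the hypotheses of statement 4, $j\restrict M$ is a class
of $\Vbar$ with all its $\delta$ approximations in $V$, and so it is a class
of $V$.
\end{proof}

\section{Consequences of the Main Theorem}

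Throughout this section, $\delta$ is regular and $V\of\Vbar$ has the
$\delta$ approximation and cover properties. The applications to large
cardinals in \cite{Ham03} follow from the Main Theorem just as they do
there. We give one as an illustration.

\begin{corollary}[Hamkins]
If $\delta<\kappa\leq\theta$ and $\kappa$ is $\theta$ supercompact in
$\Vbar$, then it is $\theta$ supercompact in $V$. In particular, no cardinal
above $\delta$ becomes measurable in $\Vbar$.
\end{corollary}

\begin{proof}
Apply the Main Theorem to the ultrapower $j:\Vbar\to\Nbar$ by a normal fine
measure on $P_\kappa\theta$. Since $j\restrict\theta\in V$, the set
$j[\theta]$ lies in $\Nbar\cap V=N$. The subsets $X$ of $(P_\kappa\theta)^V$
in $V$ with $j[\theta]\in j(X)$ form a normal fine measure over $V$, and
this measure belongs to $V$ by amenability.
\end{proof}

With cofinality no longer required, the theorem applies directly to
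embeddings between rank initial segments.

\begin{corollary}
Suppose that $\Vbar_\alpha$ and $V_\alpha$ are models of set theory, and
that $\cof(\alpha)\geq\delta$ and $\cof(\beta)>\delta$ in $\Vbar$. Then every
elementary $j:\Vbar_\alpha\to\Vbar_\beta$ in $\Vbar$ with critical point
above $\delta$ restricts to an elementary embedding $V_\alpha\to V_\beta$ in
$V$.
\end{corollary}

\begin{proof}
The assumptions on cofinalities provide the closure hypotheses of the Main
Theorem, with $M=V_\alpha$ and $N=V_\beta$.
\end{proof}

Lastly, the game recovers the definability and uniqueness theorems, in the
form recorded in \cite[Theorem 2.13]{Gol20}. Usually definability is deduced
from uniqueness; here the order is reversed.

\begin{corollary}[Hamkins, Laver]
The model $V$ is definable in $\Vbar$ from $\delta$ and
$r=V\cap H_{\delta^+}^{\Vbar}$. It is the only inner model of ZFC with the
$\delta$ approximation and cover properties in $\Vbar$ whose intersection
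with $H_{\delta^+}^{\Vbar}$ is $r$.
\end{corollary}

\begin{proof}
The first assertion of Lemma \ref{strategy} involves no embedding, and it
shows that $V=W^{\Vbar}$. The class $W^{\Vbar}$ depends only on $\delta$ and
$r$.
\end{proof}

\end{document}
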